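\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\IQ}{\mathbb Q}\newcommand{\IZ}{\mathbb Z}\newcommand{\IC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Qur}{\breve{\mathbb Q}_p}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}\newcommand{\tor}{\mathrm{tor}}\newcommand{\bZ}{\mathrm{biZar}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\rd}{rd}

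\begin{document}
\title[Pink's conjecture under a local condition]{Pink's conjecture for flat subgroups under a condition at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink conjectured that a subvariety $X$ generating an abelian scheme meets the flat subgroups of codimension greater than $\dim X$ in a non-dense set. We prove this for the points with bounded ramification and potentially good reduction at a fixed proportion of the places above one prime. The variety and the base have arbitrary dimension, and no non-degeneracy is assumed.

The main step is an unconditional bound for the degree of such points. We characterize torsion by a rigidity property of Frobenius. This property is definable, which makes the Relative Manin--Mumford Theorem of Gao and Habegger uniform in the subgroup, locally at the given prime. Points of bounded degree are then treated with Vojta's inequality, for which we rely on a recent preprint of OpenAI.
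\end{abstract}
\tableofcontents

\section{Introduction}

Let $k\subseteq\IC$ be a number field and let $\pi\colon\cA\to S$ be an abelian scheme of relative dimension $g$ over a smooth, geometrically irreducible, quasi-projective $k$-variety. We assume that all endomorphisms of the geometric generic fiber extend to $\cA$; a finite \'etale base change achieves this. Write $\cA_\tor$ for the set of torsion points of the fibers and set
\[
\cA^{[r]}=\bigcup_{\codim\cB\ge r}(\cB+\cA_\tor),
\]
where $\cB$ runs over the abelian subschemes. This is the union of the flat subgroup schemes of codimension at least $r$. A geometrically irreducible subvariety $X$ \emph{generates} $\cA$ if $\bigcup_N[N]X$ is Zariski dense. In this case Pink \cite[Conjecture~6.1]{Pink} predicts that $X\cap\cA^{[\dim X+1]}$ is not Zariski dense in $X$.

We prove this prediction for the points that satisfy a condition at one prime $p$. Let $e\ge1$ and $x\in\cA(\Qbar)$. Call an embedding $k(x)\to\Qbar_p$ \emph{$e$-good} if the place it induces has ramification index at most $e$ over $p$ and $\cA_{\pi(x)}$ has potentially good reduction there. Call $x$ \emph{$(p,e)$-good} if at least $[k(x):\IQ]/e$ embeddings are $e$-good.

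\begin{theorem}\label{MainThm}
Assume that $X$ generates $\cA$. For every prime $p$ and every $e\ge1$, the $(p,e)$-good points of $X\cap\cA^{[\dim X+1]}$ are not Zariski dense in $X$.
\end{theorem}

The condition bounds neither the degree, nor the height, nor the residue degrees of $x$, and $X$ may have bad reduction at $p$. It is nevertheless a real restriction, so Theorem~\ref{MainThm} falls short of the full conjecture for flat subgroups. Its proof uses Vojta's inequality for points of bounded degree (Theorem~\ref{ThmVojta}), which we take as a black box from the preprint \cite{OpenAIVojta}. Theorem~\ref{ThmDegree} below is independent of that preprint.

For torsion points, Pink's prediction is the Relative Manin--Mumford Theorem of Gao--Habegger \cite{GH}, which followed a series of papers by Masser and Zannier. Curves and flat subgroups were treated by Habegger--Pila \cite{HP} and Barroero--Capuano \cite{BC}. When $S$ is a point, a proof in all dimensions is given in \cite{OpenAIZP}. Over a general base, Barroero--Capuano--Ge--Tropeano \cite{BCGT} proved finiteness outside Gao's degeneracy locus $X^{\deg}(g-\dim X)$. As reported in \cite{ZPsemi}, Alp\"oge has announced the Zilber--Pink Conjecture for mixed Shimura varieties, without publishing a proof.

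The degeneracy locus is all of $X$ in problems of Mordell--Lang type. For instance, let $P$ be a section, let $Y\subseteq\cA$ be a family of curves, and consider the equation $NP(s)\in Y_s$. The Pila--Zannier method would need a bound for $N$ that is polynomial in $[k(s):k]$, and no such bound is available. Theorem~\ref{MainThm} covers these cases. It yields the following statements, whose analogues in \cite{BCGT} concern images of sections and assume maximal variation.

\begin{corollary}\label{CorRML}
Let $\Gamma\subseteq\cA(S)$ be a finitely generated $\End(\cA)$-submodule, and fix $p$ and $e$.
\begin{enumerate}
\item[(i)] Let $X$ dominate $S$ with $\dim X<g$. Suppose that no non-zero endomorphism maps $X$ into a section from $\Gamma$. Then the $(p,e)$-good points $x\in X$ with a non-zero multiple in $\Gamma_{\pi(x)}$ are not Zariski dense in $X$.
\item[(ii)] Suppose that all simple factors of $\cA$ have relative dimension greater than $\dim S$. Then $\Gamma\to\cA_s(\Qbar)$ is injective for all $(p,e)$-good $s$ in a dense open subset of $S$.
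\end{enumerate}
\end{corollary}

\subsection{A bound for the degree}
For an abelian subscheme $\cB$, let $\mu(\cB)$ be the dimension of the image of $X$ under the moduli map
\begin{equation}\label{EqModuli}
x\mapsto\bigl((\cA/\cB)_{\pi(x)},\ x\bmod\cB\bigr).
\end{equation}

\begin{theorem}\label{ThmDegree}
Assume that $X$ generates $\cA$, and fix $p$. There are a dense open $U\subseteq X$ and abelian subschemes $\cB_1,\ldots,\cB_m$ with $\mu(\cB_i)<\dim X$ such that for each $e$ there is a constant $c$ with the following property. Let $\cB$ be an abelian subscheme with
\begin{equation}\label{EqStable}
\codim\cB>\dim X\qquad\text{and}\qquad\codim(\cB+\cB_i)\le\mu(\cB_i)\quad\text{for all }i.
\end{equation}
Then $[k(x):\IQ]\le c$ for every $(p,e)$-good point $x\in U\cap(\cB+\cA_\tor)$.
\end{theorem}

If the second condition in \eqref{EqStable} fails, the intersection is already unlikely on a variety of smaller dimension. So the theorem is suited to induction.

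The closest earlier result is due to Dogra--Saha \cite{DS}; see also Dogra--Pandit \cite{DP} for curves. They bound the degree of unlikely points of bounded ramification in a fixed abelian variety, using Buium's arithmetic jet spaces \cite{Buium}. Our argument lets the abelian variety move.

For each $\cB$ as in \eqref{EqStable}, the set $U\cap(\cB+\cA_\tor)$ is finite by \cite{GH}. To make this uniform in $\cB$ we place these sets in a definable family, in the spirit of Scanlon \cite{Scanlon}. The natural definable condition is that the crystal of the $1$-motive of $x \bmod \cB$ has a Frobenius-fixed splitting inside its Hodge filtration. Because of $p$-adic periods, this condition is weaker than torsion. The key point, proved in \S\ref{SecRigid}, is that the torsion points are exactly its \emph{rigid} solutions. Here a weight argument, of the kind used by Esnault--Kerz \cite{EK}, is combined with Gao's mixed Ax--Schanuel theorem. Rideau's quantifier elimination \cite{Rideau} then gives Theorem~\ref{ThmDegree} in \S\ref{SecOrbits}.

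In \S\ref{SecVojta} we lift points of bounded degree to an $\ell$-adic tower, as Cadoret--Tamagawa \cite{CT} do for curves. The lifts force a small discriminant and a small truncated counting function, which contradicts Vojta's inequality. Abramovich--V\'arilly-Alvarado \cite{AVA} use that inequality similarly for level structures.

\subsection{Notation}
Let $\fA_g\to\mathbb A_g$ be the universal principally polarized abelian scheme with level $3$, or with level $4$ if $p=3$. It is smooth over $\IZ_p$. We call $X$ \emph{universal} if it is closed in $\fA_{g,k}$, the base $S$ is the regular locus of $\pi(X)$, and $\cA=\fA_g|_S$. Our assumption on endomorphisms then holds by \cite{Silverberg}.

Any generating $X$ gives rise to a universal one of dimension $\mu(0)$. Indeed, extend $k$, shrink $S$, make a finite \'etale base change and an isogeny, and take the closure of the image in $\fA_g$. This preserves generation, the abelian subschemes and their codimensions. It sends $(p,e)$-good points to $(p,e')$-good points, with $e'$ independent of the point. The same is true of the projections $\cA\to\cA/\cB$.

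A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms.

\section{Degenerate Subvarieties}\label{SecDeg}

In \S\S\ref{SecDeg}--\ref{SecOrbits} we assume that $X$ is universal and generates $\cA$. In this section we find one open set that serves for all $\cB$ satisfying \eqref{EqStable}.

A point $y$ of an abelian variety $A$ defines the $1$-motive $[\IZ\to A]$. Its Betti realization is an extension
\[
0\to H\to M\to\IQ\to0,\qquad H=H_1(A,\IQ).
\]
Let $Y\subseteq X_\IC$ be an irreducible subvariety meeting $\cA$, and let $N_Y$ be the connected algebraic monodromy group of $M$ on the regular part of $Y\cap\cA$. Its unipotent radical $V_Y\subseteq H$ is the homology of an abelian subvariety $B_Y$. The bi-algebraic closure $Y^{\bZ}$ is the image of an orbit of $N_Y(\mathbb R)^+$; see \cite{Andre} and \cite[Theorem~8.1]{GaoAO}. In particular
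\begin{equation}\label{EqBiZar}
\dim Y^{\bZ}=\dim\pi(Y)^{\bZ}+\dim B_Y.
\end{equation}
Let $\beta\colon\cA\to\cA/\cB$ be a quotient map and let $Y'$ be the closure of the image of $Y$ under \eqref{EqModuli}. Then $N_Y$ surjects onto $N_{Y'}$, so $\dim B_{Y'}=\dim\beta(B_Y)$.

\begin{definition}
We call $Y$ \emph{$\cB$-degenerate} if $\dim Y>0$ and $\dim\beta(B_Y)\le\dim Y$.
\end{definition}

\begin{proposition}\label{PropOpen}
There are a smooth dense open $U\subseteq X\cap\cA$, defined over $\Qbar$, and abelian subschemes $\cB_1,\ldots,\cB_m$ with $\mu(\cB_i)<\dim X$ such that no $\cB$-degenerate subvariety meets $U$ if $\cB$ satisfies \eqref{EqStable}.
\end{proposition}

\begin{proof}
Put $\delta(Z)=\dim Z^{\bZ}-\dim Z$. A subvariety $Z\subseteq X_\IC$ is \emph{weakly optimal} if $\delta$ increases strictly whenever $Z$ is enlarged inside $X_\IC$. By \cite[Theorem~8.2]{GaoAS} there are finitely many pairs $(Q,N)$, with $Q$ the group of a connected mixed Shimura subdatum and $N$ normal in $Q$, such that the bi-algebraic closure of each weakly optimal $Z$ is the image of an $N(\mathbb R)^+$-orbit in the domain of $Q$ for one of these pairs.

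Each pair gives a finite morphism $\mathrm{Sh}_Q\to\fA_g$ over $\Qbar$. The unipotent radical of $N$ defines an abelian subscheme $\cB_N$ of the abelian scheme pulled back to $\mathrm{Sh}_Q$. Consider the components of the preimage of $X$ in $\mathrm{Sh}_Q$, and remove from $X$ the images of those that do not dominate $X$. Over a dominating component, $\cB_N$ comes from an abelian subscheme $\cB_i$ of $\cA$. If such a component exists, the unipotent radical of $Q$ is all of $H$, because $X$ generates. By normality $N$ then acts trivially on $M/H_1(\cB_N)$. So the moduli map of $\cB_N$ is constant on the orbits of $N$.

Shrink what remains of $X$ to a smooth open $U\subseteq\cA$ on which the moduli map of each $\cB_i$ has fibers of dimension $\dim X-\mu(\cB_i)$. Write $b_i$ for the relative dimension of $\cB_i$. For each weakly optimal $Z$ meeting $U$ there is now an $i$ such that $Z$ lies in a fiber of the moduli map of $\cB_i$ and
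\[
\dim Z^{\bZ}=\dim\pi(Z)^{\bZ}+b_i,\qquad\dim Z\le\dim X-\mu(\cB_i).
\]
Only $\dim Z>0$ will occur, so we discard the $\cB_i$ with $\mu(\cB_i)=\dim X$.

Let $Y$ be $\cB$-degenerate and meet $U$. Choose a weakly optimal $Z\supseteq Y$ with $\delta(Z)\le\delta(Y)$, and let $i$ be as above. As $Y$ is constant modulo $\cB_i$, the group $B_Y$ lies in a fiber of $\cB_i$. By \eqref{EqBiZar} we have $b_i-\dim B_Y\le\dim Z-\dim Y$. So the relative dimension of $\beta(\cB_i)$ is at most
\[
\dim\beta(B_Y)+b_i-\dim B_Y\le\dim Z\le\dim X-\mu(\cB_i).
\]
If $\codim\cB>\dim X$, this gives $\codim(\cB+\cB_i)>\mu(\cB_i)$. Thus \eqref{EqStable} fails.
\end{proof}

We enlarge $k$ so that $U$ is defined over $k$.

\begin{lemma}\label{LemFinite}
If $\cB$ satisfies \eqref{EqStable}, then $U(\IC)\cap(\cB+\cA_\tor)$ is finite.
\end{lemma}

\begin{proof}
Otherwise its closure has a component $Y$ of positive dimension meeting $U$. Over a finite cover of an open part of $\pi(Y)$, a non-zero multiple of $\beta(Y)$ generates an abelian subscheme $\cC$ of $\cA/\cB$. By \cite[Theorem~1.1]{GH}, a generating subvariety with dense torsion points has dimension at least the relative dimension of $\cC$. As $\beta(B_Y)$ lies in a fiber of $\cC$, the variety $Y$ is $\cB$-degenerate. This contradicts Proposition~\ref{PropOpen}.
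\end{proof}

\section{Parallel Transport and Ax--Schanuel}

Let $0\to\cH\to\cM\to\mathcal O\to0$ be the de Rham realization of the universal $1$-motive on $\fA_g$. It carries the Gauss--Manin connection and a Hodge subbundle $F^0$ with $\cM/F^0=\Lie\fA_g$.

Fix $\cB$ satisfying \eqref{EqStable}. On $U$ put $\cM'=\cM/\cH(\cB)$, and let $U^\natural\to U$ be the affine bundle of vectors in $F^0\cM'$ that map to $1\in\mathcal O$. Let $\xi\in U^\natural$ lie over $x$. Parallel transport to $x$ defines a map $\tau$ from the formal neighborhood of $\xi$ in $U^\natural$ to $\cM'_x$. It is the identity on the fiber $U^\natural_x$.

\begin{proposition}\label{PropAS}
Let $\xi$ be a $\IC_p$-point, for some embedding $k\to\IC_p$. Let $\Lambda\subseteq\cM'_x$ be an affine line through $\xi$. Then $\tau^{-1}(\Lambda)$ lies set-theoretically in $U^\natural_x$. In particular $\tau^{-1}(\xi)$ is supported at $\xi$.
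\end{proposition}

\begin{proof}
The statement is algebraic, so we may use a $k$-isomorphism $\IC_p\cong\IC$. Then $\tau$ converges. If the claim fails, $\tau^{-1}(\Lambda)$ contains an analytic curve germ with non-constant image in $U$. Let $Y$ be the Zariski closure of this image. We show that $Y$ is $\cB$-degenerate, following \cite[\S6]{GH}. This is clear if its image $Y'\subseteq\fA_{g'}$ is a point, where $g'=\codim\cB$.

Otherwise lift the image of the germ in $Y'$ to the uniformizing space $\IC^{g'}\times\mathfrak H_{g'}$, and let $\tilde Z$ be its analytic closure. In a flat frame, the vector $(w,1)$ lies in $F^0$ at the point $(z,\Omega)$ if and only if $z=-(1_{g'},\Omega)w$. Along our germ $w$ stays on a line. Hence $\dim\tilde Z^{\mathrm{Zar}}\le1+\dim\pi(Y')^{\bZ}$. The weak Ax--Schanuel theorem \cite[Theorem~3.5]{GaoAS} states
\[
\dim\tilde Z^{\mathrm{Zar}}+\dim Y'\ge\dim\tilde Z+\dim Y'^{\,\bZ}.
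\]
Since $\dim\tilde Z\ge1$, equation \eqref{EqBiZar} gives $\dim B_{Y'}\le\dim Y'\le\dim Y$. So $Y$ is $\cB$-degenerate, contrary to Proposition~\ref{PropOpen}.
\end{proof}

\section{Frobenius Rigidity}\label{SecRigid}

This section describes $U\cap(\cB+\cA_\tor)$ without reference to orders of points.

\subsection{The crystal of a point}
Let $W=W(\Fbar)$ and $\Qur=W[1/p]$, with Frobenius $\sigma$. The bundle $\cM$ underlies a convergent $F$-isocrystal on $\fA_g$, given by the Dieudonn\'e crystal of the $p$-divisible group of the $1$-motive \cite{BBM,ABV,Ogus}. We normalize Frobenius so that the quotient $\mathcal O$ is the trivial isocrystal. Let $L/\Qur$ be finite and let $x\in\fA_g(\mathcal O_L)$ have reduction $\bar x$. We use three standard facts.

\begin{enumerate}
\item[(C1)] There is a $\Qur$-vector space $M(\bar x)$ with a $\sigma$-linear bijection $\Phi$ and a functorial isomorphism $\cM_x=M(\bar x)\otimes L$. For two points with equal reduction, the resulting isomorphism of fibers is parallel transport.
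\item[(C2)] Suppose that $x$ is defined over a finite extension of $\IQ_p$ with residue field $\mathbb F_{p^f}$. Then $M(\bar x)$ descends to $W(\mathbb F_{p^f})[1/p]$ and $\Phi^f=F\otimes\sigma^f$ with $F$ linear. The eigenvalues of $F$ on $\cH_x$ have complex absolute value $p^{-f/2}$. So there is a unique $F$-fixed vector $v(\bar x)$ mapping to $1$, and it is fixed by $\Phi$. Up to sign, its class in $\cM_x/F^0$ is the $p$-adic logarithm of $x$ \cite[\S3]{BK}.
\item[(C3)] Cover the integral model by finitely many affine charts with \'etale coordinates, frames of $\cM$, and Frobenius lifts on their completions. On each chart the Frobenius matrix is given by restricted power series, up to a power of $p$. For each $r<1$ the same holds for parallel transport over distances at most $r$.
\end{enumerate}

\subsection{Rigid solutions}
Fix an embedding $k\to L$. Let $\cB$ satisfy \eqref{EqStable}, and choose $\varphi\in\End(\cA)$ whose kernel has identity component $\cB$.

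\begin{definition}
A \emph{solution} is a pair $(x,v)$ with $x\in U(L)\cap\fA_g(\mathcal O_L)$ and $v\in M(\bar x)$, such that $v$ maps to $1$, $\Phi v=v$, and $\varphi$ kills the class of $v$ in $\cM_x/F^0$. It is \emph{rigid} if all solutions close enough to it in $\cM(L)$ have first coordinate $x$.
\end{definition}

\begin{proposition}\label{PropRigid}
A point $x\in U(L)\cap\fA_g(\mathcal O_L)$ lies in $\cB+\cA_\tor$ if and only if it is the first coordinate of a rigid solution.
\end{proposition}

\begin{proof}
By Krasner's Lemma $L=L_0\Qur$ for a finite extension $L_0/\IQ_p$ containing $k$. Let $\sigma_L$ be the Frobenius of $L/L_0$. It permutes the solutions.

Let $(x,v)$ be rigid. As $\sigma_L^{n!}(x,v)$ tends to $(x,v)$, a power of $\sigma_L$ fixes $x$. After enlarging $L_0$ we have $x\in U(L_0)$. By (C2), $\sigma_L$ acts as $F^{-1}$ on the $\Phi$-fixed vectors. So the vectors $v'$ for which $(x,v')$ is a solution form a non-empty $F$-stable affine space of finite dimension over $\IQ_p$. Since $F-1$ is invertible on its direction, this space contains $v(\bar x)$. Hence $\log\varphi(x)=0$ and $\varphi(x)$ is torsion.

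Conversely, let $x\in\cB+\cA_\tor$. It is algebraic by Lemma~\ref{LemFinite}, so we may assume $x\in U(L_0)$. The pair $(x,v(\bar x))$ is a solution by (C2). Suppose that it is not rigid. Let $\xi\in U^\natural(L_0)$ be its image. Then $\xi$ is a limit of points $\xi'\in U^\natural(L)\setminus U^\natural_x$ for which $\tau(\xi')$ is $\Phi$-fixed.

Take $\xi$ as the origin of $\cM'_x$. These $\tau(\xi')$ then lie in the unit root part $P$ of $\cH_x/\cH(\cB)_x$. The space $P$ is defined over $L_0$, and $F$ has unit eigenvalues on it. So $P$ contains arbitrarily small $F$-stable closed balls $\mathbb B$ about the origin. By Proposition~\ref{PropAS}, $\xi$ is isolated in its $\tau$-fiber. For small $\mathbb B$ there is thus an affinoid neighborhood $\mathbb D$ of $\xi$ in $\tau^{-1}(\mathbb B)$ that is defined over $L_0$, is finite over $\mathbb B$, and has $\xi$ as its only point above the origin.

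Let $T$ be the set of $\xi'\in\mathbb D(L)\setminus U^\natural_x$ with $\tau(\xi')$ fixed by $\Phi$. Let $Z$ be its Zariski closure in the affinoid $\mathbb D_{\IC_p}$. Then $\delta=\dim_\xi Z\ge1$, and no component of $Z$ lies in $U^\natural_x$. The set $T$ is stable under $\sigma_L$, so $\tau(T)$ is stable under $F$. The same is true of its closure $\tau(Z)$.

The germ of $\tau(Z)$ at the origin is therefore defined by an $F$-stable ideal in a power series ring. On forms of degree $j$, the eigenvalues of $F$ have complex absolute value $p^{-j/2}$. Different degrees have no eigenvalue in common, so the ideal is homogeneous. Thus the germ and all its branches are cones.

Let $\mathfrak z$ be a formal branch of $Z$ at $\xi$ of dimension $\delta$. Then $\tau(\mathfrak z)$ is a branch of $\tau(Z)$, hence a cone of dimension $\delta$. The image of $\mathfrak z\cap U^\natural_x$ has smaller dimension, so the cone contains a line $\Lambda$ not contained in that image. As $\mathfrak z\cap\tau^{-1}(\Lambda)$ surjects onto $\Lambda$, it does not lie in $U^\natural_x$. This contradicts Proposition~\ref{PropAS}.
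\end{proof}

Good reduction enters through the weights. At a place of bad reduction there are periods of weight $0$, and the germ need not be a cone.

\section{Small Galois Orbits}\label{SecOrbits}

We now make Lemma~\ref{LemFinite} uniform in $\cB$, locally at $p$.

\begin{proposition}\label{PropUniform}
For each $e$ there is a constant $c$ with the following property. Let $\cB$ satisfy \eqref{EqStable} and embed $k$ in $\Qbar_p$. Then at most $c$ points of $U(\Qbar_p)\cap(\cB+\cA_\tor)$ have ramification index at most $e$ and potentially good reduction.
\end{proposition}

We need two finiteness results. Consider $\Qur$ with its valuation, with $\sigma$, and with all restricted power series over $W$. By Rideau \cite{Rideau}, this structure eliminates field quantifiers once angular components modulo all $p^j$ are added. The rings $W/p^j$ with $\sigma$ are definable in the pure field $\Fbar$. This gives the first statement below. The second is a theorem of Lipshitz \cite{Lipshitz}.

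\begin{enumerate}
\item[(U1)] The members of a definable family of subsets of $\Fbar^{\,m}$ belong to one constructible family. In particular, the finite members have bounded cardinality.
\item[(U2)] The number of isolated points in the fibers of a morphism of affinoid spaces over $\IC_p$ is bounded.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{PropUniform}]
Because $\mathbb A_g$ is a fine moduli scheme, each point to be counted lies in $\fA_g(\mathcal O_L)$ for some $L$ with $[L:\Qur]\le e$. We first bound the number of their reductions.

Let $R_\varphi\subseteq\fA_g(\Fbar)$ consist of the $\bar x$ for all rigid solutions $(x,v)$, over all such $L$ and all embeddings $k\to L$. We claim that $R_\varphi$ is definable, uniformly in the coordinates of $\varphi$ in a fixed $\IZ$-basis of $\End(\cA)$.

Write $L=\Qur[u]/(u^{e'}-p\sum_{i<e'}a_iu^i)$ with $e'\le e$, $a_i\in W$ and $a_0\in W^\times$. We may quantify over the $a_i$ and over the image of a generator of $k$. Elements of $L$ become tuples in $\Qur$. Given $x$, choose $x_0\in\fA_g(W)$ with the same reduction, so that $M(\bar x)=\cM_{x_0}$. The map $\Phi$ on this space is composed of $\sigma$, of transport from $\sigma(x_0)$ to the image of $x_0$ under the Frobenius lift, and of the Frobenius matrix. So it is definable by (C3). The \'etale coordinates of $x$ and $x_0$ differ by multiples of $u$, and $|u|\le p^{-1/e}$. Hence transport from $x_0$ to $x$ is definable too, again by (C3). The action of $\varphi$ on $\Lie\cA$ is a linear combination of fixed algebraic matrices. Finally, rigidity is a first order condition. This proves the claim.

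By Proposition~\ref{PropRigid} and Lemma~\ref{LemFinite}, the set $R_\varphi$ is finite and contains the reductions of our points. By (U1) its cardinality is bounded independently of $\cB$.

Now fix $\bar x\in R_\varphi$ and a lift $x_0\in\fA_g(W)$. Our points with reduction $\bar x$ lie in the closed polydisc of radius $p^{-1/e}$ about $x_0$. Let $v_y\in\cM_y$ be the transport of $v(\bar x)$ to a point $y$ of this polydisc. By (C2) our points satisfy
\[
y\in X,\qquad\varphi(v_y\bmod F^0)=0.
\]
They are isolated zeros of this system by the last assertion of Proposition~\ref{PropAS}. The system is homogeneous in $v(\bar x)$, which we may scale to be integral. Cover $U$ by finitely many principal open subsets of the charts and clear denominators. The zero sets then become fibers of finitely many morphisms of affinoid spaces, with parameters $(x_0,v(\bar x),\varphi)$. So (U2) bounds the number of our points with reduction $\bar x$.
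\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDegree}]
If $\mu(0)<\dim X$, take $\cB_1=0$; then no $\cB$ satisfies \eqref{EqStable}. Otherwise the passage to the universal family is generically finite, and we may assume that $X$ is universal. Take $U$ and the $\cB_i$ from Proposition~\ref{PropOpen}. Both $U$ and $\cB$ are defined over $k$. So the $e$-good embeddings of $k(x)$ that extend a given embedding of $k$ yield distinct points counted in Proposition~\ref{PropUniform}. Therefore $[k(x):\IQ]\le ec[k:\IQ]$.
\end{proof}

\section{Points of Bounded Degree}\label{SecVojta}

This section proves the following statement.

\begin{proposition}\label{PropBounded}
Let $X$ generate $\cA$. There is no generic sequence of $(p,e)$-good points of bounded degree in $X\cap\cA^{[\dim X+1]}$.
\end{proposition}

Heights are absolute and logarithmic, and $\rd(x)$ is the logarithm of the root discriminant of $k(x)$. For a divisor $D$, let $N^{(1)}(D,x)$ be the sum of $\log\mathrm N\mathfrak q/[k(x):\IQ]$ over the primes $\mathfrak q$ of $k(x)$ at which $x$ meets $D$ in a fixed model. The next theorem is \cite[Conjecture~2.3]{Vojta}.

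\begin{theorem}[{\cite[Theorem~A]{OpenAIVojta}}]\label{ThmVojta}
Let $\bar X$ be a smooth projective variety over $k$, let $D$ be a normal crossings divisor, and let $h$ be an ample height. For all $r\ge1$ and $\epsilon>0$, the points of degree at most $r$ outside a proper closed subset satisfy
\[
h_{K_{\bar X}+D}(x)\le N^{(1)}(D,x)+\rd(x)+\epsilon h(x)+O(1).
\]
\end{theorem}

\subsection{Passing to an $\ell$-adic limit}
Fix a prime $\ell$. Let $T_\ell$ be the Tate module of a fiber of $\cA$ and put $H_\ell=H\otimes\IQ_\ell$. An \emph{$\ell$-adic subgroup} is a subspace $G=a(H_\ell)$ with $a\in\End(\cA)\otimes\IQ_\ell$. By the double centralizer theorem, these are exactly the subspaces stable under the commutant of $\End(\cA)$. Such a $G$ defines finite \'etale subgroups $\mathcal G_j=(G\cap T_\ell)/\ell^j$ of $\cA[\ell^j]$. Multiplication by $\ell^j$ induces isogenies $\rho_j\colon\cA/\mathcal G_j\to\cA$, which form a tower.

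Call $(\cA,X,G)$ \emph{exceptional} if $X$ generates $\cA$, if $\dim H_\ell/G>2\dim X$, and if $X$ has a generic sequence $x_n=\rho_n(y_n)$ with $y_n$ of bounded degree.

\begin{lemma}\label{LemReduce}
If Proposition~\ref{PropBounded} fails, there is an exceptional triple with $X$ universal such that
\begin{enumerate}
\item[(i)] $G\cap H=0$;
\item[(ii)] the components of the geometric generic fiber of $X\to S$ have finite stabilizer;
\item[(iii)] $\dim X\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_n\in\cB_n+\cA_\tor$ violate the proposition. The order of $x_n$ modulo $\cB_n$ is bounded. Indeed, rational torsion is bounded on abelian varieties of bounded dimension with potentially good reduction over $p$-adic fields of bounded degree. Replacing $X$ by a multiple, we get $x_n\in\cB_n$. Along a subsequence, $H_1(\cB_n,\IQ_\ell)$ converges to an $\ell$-adic subgroup $G$, and we may arrange that $\cB_n[\ell^n]=\mathcal G_n$. The $\ell^n$-division points of $x_n$ in $\cB_n$ then define one $k(x_n)$-rational point $y_n$ of $\cA/\mathcal G_n$. So an exceptional triple exists.

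The lifts $y_n$ persist under surjective homomorphisms if $G$ is replaced by its image. They also persist on passing to the universal family. Take an exceptional triple with $g$ minimal and $X$ universal. A non-zero vector in $G\cap H$ would generate, under the commutant, the homology of an abelian subscheme inside $G$. Dividing by it contradicts minimality. Dividing by a stabilizer of dimension $b>0$ lowers $\dim X$ by $b$ and $\dim H_\ell/G$ by at most $2b$. This again contradicts minimality. So (i) and (ii) hold.

Suppose that $X=\{x\}$. By compactness, $x$ has a compatible system of lifts over one number field $k'$. So its Kummer class in $H^1(k',H_\ell/G)$ vanishes. Choose $a\ne0$ in $\End(\cA)\otimes\IQ_\ell$ with $a(G)=0$. The Kummer map is injective on $\cA(k')\otimes\IQ_\ell$ by the Mordell--Weil Theorem, so $a(x)=0$ in this space. But $a\mapsto a(x)$ is injective over $\IQ$, and hence over $\IQ_\ell$, because $x$ generates. This proves (iii).
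\end{proof}

Fix such a triple. Let $\tilde X\to X$ be a resolution and let $\bar X\supseteq\tilde X$ be a smooth projective compactification with simple normal crossings boundary $D$. We view the $x_n$ as points of $\tilde X$. For an ample height $h$ we have $h(x_n)\to\infty$ by Northcott's Theorem.

\begin{lemma}\label{LemSmall}
Along a subsequence, $N^{(1)}(D,x_n)=o(h(x_n))$ and $\rd(x_n)=o(h(x_n))$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{PropBounded}, assuming Lemma~\ref{LemSmall}]
A variety with a generically finite map to $\mathbb A_g$ is of log general type \cite{Brunebarbe}. By (ii) and Ueno's theorem, the components of the general fiber of the proper map $\tilde X\to\pi(X)$ are of general type. So $K_{\bar X}+D$ is big, by subadditivity of the logarithmic Kodaira dimension for such fibers \cite{KP}. Thus $h_{K_{\bar X}+D}(x_n)\gg h(x_n)$, and Lemma~\ref{LemSmall} contradicts Theorem~\ref{ThmVojta}.
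\end{proof}

\subsection{Divisors of small degree}

\begin{lemma}\label{LemBig}
Let $\bar Z$ be smooth and projective, let $E$ be a component of a simple normal crossings divisor $B$, and let $\cL$ be ample. For each rational $t>0$ there is $\epsilon>0$ with the following property. Let $f\colon\bar Z'\to\bar Z$ be a finite, normal, irreducible cover that is \'etale outside $B$. Let $\Theta$ be a sum of distinct components of $f^{-1}(E)$ with $\deg(\Theta/E)\le\epsilon\deg f$. Then $tf^*\cL-\Theta$ is a big $\IQ$-Cartier class.
\end{lemma}

\begin{proof}
By Abhyankar's Lemma the components of $f^{-1}(E)$ are disjoint and $\IQ$-Cartier. On a component with ramification index $a$, the sheaf $\mathcal O(-i\Theta)/\mathcal O(-(i+1)\Theta)$ is one of $a$ torsion free sheaves of rank one, twisted by $f^*\mathcal O(-\lfloor i/a\rfloor E)$. Put $m=\dim\bar Z$. Vanishing to order $\nu$ along $\Theta$ therefore imposes at most $C\deg(\Theta/E)\nu^m+O(\nu^{m-1})$ conditions on sections of $\nu tf^*\cL$, with $C$ independent of $f$. The space of all sections has dimension asymptotic to $(\deg f)(\cL^m)(t\nu)^m/m!$. The claim follows for small $\epsilon$.
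\end{proof}

We use the lemma as follows. Let $z_n'$ be a generic sequence in $\bar Z'$ of degree at most $r$ over $\IQ$. Consider the primes $q$ above which $z'_n$ meets $\Theta$ inside the smooth locus of $\bar Z'$. There $\Theta$ is Cartier. So each such $q$ outside a fixed finite set contributes at least $(\log q)/r$ to $h_\Theta(z_n')$. Hence
\begin{equation}\label{EqPrimes}
\sum_q\log q\le rt\,h_\cL(f(z'_n))+O(1).
\end{equation}

\subsection{Proof of Lemma~\ref{LemSmall}}
The endomorphisms of $\cA$ extend over $\tilde X$. So the $\rho_j$ pull back to a tower of finite \'etale covers $Y_j\to\tilde X$. For $n\ge j$ the point $y_n$ gives a lift $y_{n,j}\in Y_j$ of $x_n$. The inverse limit of the fibers over a point lies in the affine space $\mathbb E$ of vectors in $(M\otimes\IQ_\ell)/G$ that map to $1$.

We record two facts on monodromy. Write $N=N_X$ and $V=V_X$. The group $N$ is normal in the generic Mumford--Tate group, whose unipotent radical is $H$ because $X$ generates \cite{Andre}. So $N$ acts trivially on $H/V$. It acts semisimply on $H$, whence
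\begin{equation}\label{EqDecomp}
H=V+H^N.
\end{equation}
Next, give an orbit of the $\ell$-adic closure of a monodromy group its invariant probability measure. An analytic subset of positive measure in an $\ell$-adic Lie group has non-empty interior. Therefore:
\begin{itemize}
\item[$(*)$] an algebraic set of positive measure in the orbit contains an orbit of the connected algebraic monodromy group.
\end{itemize}

\medskip\noindent\emph{The boundary.}
By a diagonal argument, we may assume that $y_{n,j}$ lies on a fixed geometric component $Y_j^0$ of $Y_j$ for all large $n$. The limit of the fibers of the $Y_j^0$ is one orbit in $\mathbb E$.

Let $E$ be a boundary component in any smooth normal crossings compactification of $\tilde X$. Its local monodromy is unipotent, with logarithm $\eta\colon M\to H$. We have $\eta(H)\ne0$. Otherwise the abelian scheme and its section would extend over the generic point of $E$, contrary to the properness of $\tilde X\to\fA_g$.

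The periodic points of this local monodromy in $\mathbb E$ are the $v$ with $\eta(v)\in G$. If they had positive measure in our orbit, then $(*)$ would give $\eta(V)\subseteq G$. Then $\eta(V)=0$ by (i), and $\eta(H)=0$ by \eqref{EqDecomp}. So they have measure zero. Let $\Theta_j$ be the reduced preimage of $E$ in the normalized cover extending $Y_j^0$. Its degree over $E$ is the number of cycles of the local monodromy on a fiber. By dominated convergence, $\deg(\Theta_j/E)/\deg(Y_j^0/\tilde X)\to0$.

Let $\mathcal P_n$ be the set of primes $q$ above which $x_n$ meets $D$, and fix $R\ge1$. The primes where the intersection multiplicity exceeds $R$ contribute $O(h(x_n)/R)$ to $\sum_{\mathcal P_n}\log q$. Blow up strata of $D$ until every multiplicity vector of size at most $R$ lies on a ray of the fan. At each remaining prime, $x_n$ then meets exactly one boundary component $E$. The cover is smooth above such points. We apply \eqref{EqPrimes} to each $E$, with $t$ small and $j$ large. Letting $R\to\infty$ we obtain
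\begin{equation}\label{EqBoundary}
\sum_{q\in\mathcal P_n}\log q=o(h(x_n)).
\end{equation}
This proves the first assertion.

\medskip\noindent\emph{The discriminant.}
As the degrees are bounded, $\rd(x_n)\le\sum\log q+O(1)$, summed over the primes $q$ above which $k(x_n)/k$ ramifies. By \eqref{EqBoundary} we may omit the primes in $\mathcal P_n$. For each other $q$ there is an inertia element $\iota$ over $k$ with $\iota x_n\ne x_n$. At the corresponding place we have $\iota y_{n,j}\equiv y_{n,j}$. The point $y_n$ has boundedly many conjugates. So it suffices to bound the contribution of one sequence of conjugates $y'_n$, lying over points $x_n'\ne x_n$.

Along a subsequence, $(x_n,x_n')$ is generic in an irreducible $Z\subseteq\tilde X\times\tilde X$. This $Z$ dominates both factors and is not the diagonal. Choose a resolution $\tilde Z\to Z$ and a smooth compactification in which the boundary and the preimage of the diagonal together form a simple normal crossings divisor. We may assume that the pairs $(y_{n,j},y'_{n,j})$ lie on a tower of components $Z_j$ of the pull-backs of $Y_j\times Y_j$ to $\tilde Z$.

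Let $E$ be a component of the preimage of the diagonal in $\tilde Z$. Let $\Theta_j$ be the sum of the components above $E$ on which the two maps $Z_j\to Y_j$ agree. At each prime under consideration, outside a finite set depending on $j$, the pair of lifts meets one of these divisors inside the smooth variety $Z_j$. Heights of $(x_n,x'_n)$ are $O(h(x_n))$. By \eqref{EqPrimes} it remains to prove that $\deg(\Theta_j/E)/\deg(Z_j/\tilde Z)\to0$.

Take a base point $z\in E$. The limit of these ratios is the measure of the diagonal in an orbit in $\mathbb E\times\mathbb E$. Let $N_Z$ be the connected algebraic monodromy group of $\tilde Z$ on $M\oplus M$. It surjects onto $N$ under both projections $\gamma\mapsto\gamma_1,\gamma_2$.

Suppose that the measure is positive. By $(*)$ there is $v\in\mathbb E$ with $\gamma_1v=\gamma_2v$ for all $\gamma\in N_Z$. Applying this to products, we see that $\gamma_1$ and $\gamma_2$ agree on $Nv$, which contains $v+V$. Both fix $H^N$ and preserve $G$. By \eqref{EqDecomp}, the difference $\gamma_1-\gamma_2$ maps $M$ into $G$. For rational $\gamma$ it vanishes by (i).

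So on a finite \'etale cover of $\tilde Z$, the identity of $M$ at $z$ extends to a flat isomorphism between the two variations of mixed Hodge structure. It respects the Hodge filtrations at $z$, and hence everywhere by the theorem of the fixed part \cite{SZ}. The two maps $\tilde Z\to\fA_g$ therefore agree. As $\tilde X\to X$ is birational, $Z$ is the diagonal. This contradiction completes the proof.\qed

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Fix $p$ and take a counterexample with $\dim X$ minimal, allowing $k$, $\cA$ and $e$ to vary. We may assume that $X$ is universal. Choose a generic sequence of $(p,e)$-good points $x_n\in X\cap(\cC_n+\cA_\tor)$, where the $\cC_n$ are abelian subschemes with $\codim\cC_n>\dim X$. Let $U$ and the $\cB_i$ be as in Theorem~\ref{ThmDegree}.

Suppose that $\codim(\cC_n+\cB_i)>\mu(\cB_i)$ for some $i$ and infinitely many $n$. Project to $\cA/\cB_i$ and pass to the universal family. The images of these $x_n$ give a counterexample of dimension $\mu(\cB_i)<\dim X$, which is impossible.

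So for large $n$ the subscheme $\cC_n$ satisfies \eqref{EqStable} and $x_n\in U$. By Theorem~\ref{ThmDegree} the $x_n$ have bounded degree. This contradicts Proposition~\ref{PropBounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorRML}]
Let $\gamma\in\cA^r(S)$ be a tuple of group generators of $\Gamma$. A non-zero multiple $\gamma'$ of $\gamma$ generates an abelian subscheme $\cC\subseteq\cA^r$. The fiber $\cC_s$ has potentially good reduction wherever $\cA_s$ does.

In (i), the hypothesis implies that $X\times_S\gamma'(S)$ generates $\cA\times_S\cC$. If $x$ has a non-zero multiple in $\Gamma_{\pi(x)}$, then $(x,\gamma'(\pi(x)))$ lies in a flat subgroup of codimension $g>\dim X$. Now apply Theorem~\ref{MainThm}.

In (ii), torsion sections specialize injectively. If a non-torsion element of $\Gamma$ vanishes at $s$, then a non-zero homomorphism $\cC\to\cA$ kills $\gamma'(s)$. Its kernel has codimension greater than $\dim S$. Apply Theorem~\ref{MainThm} to $\gamma'(S)\subseteq\cC$.
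\end{proof}

\end{document}
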